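\documentclass[11pt]{article}
\usepackage{titlesec}
\titleformat{\section}[block]{\fontsize{12}{15}\filcenter}{\thesection}{1em}{\MakeUppercase}
\titleformat{\subsection}[runin]{\fontsize{12}{15}\bfseries}{\thesubsection}{1em}{}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\CC{\mathscr C}
\def\FF{\mathscr F}
\def\PP{\mathscr P}
\def\St{\mathscr S}
\newcommand{\las}{\operatorname{las}}
\newcommand{\ls}{\operatorname{ls}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\title{\bf On the number of steps needed by semidefinite hierarchies
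for the stability number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a recent theorem of Baek and Vargas, the semidefinite bounds
$\vartheta^{(r)}(G)$ of de Klerk and Pasechnik reach the stability number
$\alpha(G)$ of a graph at step $r=\alpha(G)-1$. We show that this number of
steps is optimal, and that one step earlier the bound may be wrong by a power
of the number of vertices. For every $k\ge2$ we construct graphs with $n$
vertices, $\alpha(G)=k$ and $\vartheta^{(k-2)}(G)\ge c_kn^{1/(k+1)}$. We treat
the question as an extendibility problem for exchangeable random variables and
build an extending functional from quadratic forms in characteristic two. It
also follows that the worst-case value of the Lov\'asz--Schrijver bound after
$k-1$ rounds has order exactly $n^{1/(k+1)}$. Finally, we show that Lasserre's
bound is exact at step $\lfloor k/2\rfloor+1$, about half the classical
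estimate, and may be arbitrarily large at the step before.

\medskip\noindent
{\footnotesize{\em AMS 2020 subject classification.}
Primary 90C22, 05C69; secondary 60G09, 90C23, 11E04.}
\end{abstract}

\section{Introduction and motivation}
The stability number $\alpha(G)$ of a graph $G$ is the largest size of a
stable set, that is, of a set of pairwise nonadjacent vertices. Bounding it
from above is a central use of semidefinite programming, with applications to
codes and packings; see Vallentin \cite{Val} for a survey. The basic bound is
the Lov\'asz number $\vartheta(G)$. Several hierarchies refine it, and each of
those considered below reaches $\alpha(G)$ within a number of steps that
depends on $\alpha(G)$ alone. We ask how many steps are really needed, and how
large the error can be one step earlier.

Throughout, $G$ has vertex set $V$ with $|V|=n$, and $u\simeq v$ means that
$u$ and $v$ are equal or adjacent. With a variable $x_v$ for each vertex, put
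\[
s=\sum_{v\in V}x_v,\qquad
m_\lambda=\lambda\sum_{(u,v):\,u\simeq v}x_ux_v-s^2 .
\]
By the Motzkin--Straus theorem, $m_\lambda\ge0$ on $\R_+^V$ exactly when
$\lambda\ge\alpha(G)$. Let $\CC_N$ be the convex cone generated by the forms of
degree $N$ that are a monomial times a square. Equivalently \cite{PVZ}, a form
of degree $N$ lies in $\CC_N$ if it becomes a sum of squares when each $x_v$ is
replaced by $x_v^2$. Following work of Parrilo, de Klerk and Pasechnik
\cite{dKP} defined
\[
\vartheta^{(r)}(G):=\min\{\lambda:\ s^rm_\lambda\in\CC_{r+2}\},\qquad r\ge0 .
\]
These numbers decrease to $\alpha(G)$, and $\vartheta^{(0)}\le\vartheta$. The
following was conjectured in \cite{dKP}.

\begin{theorem}[Baek and Vargas \cite{BV}]\label{bv}
For every graph, $\vartheta^{(\alpha(G)-1)}(G)=\alpha(G)$.
\end{theorem}

Earlier, Gvozdenovi\'c and Laurent \cite{GL} had settled the case
$\alpha(G)\le8$, and Schweighofer and Vargas \cite{SV} had shown that some
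finite number of steps always suffices.

Much less is known about lower bounds. Vargas, Vera and Dickinson \cite{VVD}
point out that no graphs are known to require about $\alpha(G)$ steps. They
prove that $\alpha(G)-1$ steps can be necessary in the weaker hierarchy of
\cite{PVZ}, where only linear forms may be squared, and the tightness noted in
\cite{BV} refers to that hierarchy. For the hierarchies in zero-one variables,
the closest results concern the line graph of the complete graph on $2k+1$
vertices, whose stability number is $k$. Stephen and Tun\c{c}el \cite{ST} show
that it needs $k$ Lov\'asz--Schrijver rounds. Potechin's sharp form \cite{Pot}
of Grigoriev's bound for the parity principle \cite{Gri} implies that
Lasserre's bound is inexact there at step $\lfloor k/2\rfloor$. His functional
can plausibly be adapted to $\vartheta^{(k-2)}$, but on these graphs even
$\vartheta$ errs by only $1/2$. Large errors are known at steps far below
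$\alpha(G)$; see Tulsiani \cite{Tul}. At the last inexact step they seem to be
known only in the case of the Lov\'asz number itself. In particular, the
maximum of $\vartheta(G)$ subject to $\alpha(G)=2$ has order $n^{1/3}$, by
Kashin and Konyagin \cite{KK} and Alon \cite{Alon}.

We state the problem in terms taken from the work of Konstantopoulos and Yuan \cite{KY} on
finite exchangeability. They decide whether an exchangeable pair $(X_1,X_2)$,
or a longer vector, extends to length $N$ by studying the functional
$U^N_2g\mapsto\E g(X_1,X_2)$, where $U^N_2g$ is the average of $g$ over the
ordered pairs of distinct coordinates among $N$. Their tools are the
Hahn--Banach theorem and a triangular inversion of urn measures, which produces
signed mixtures. The bound $\vartheta^{(N-2)}$ is the value of an extendibility
problem of the same kind, with $\CC_N$ in place of the cone of nonnegative
symmetric functions. We solve it with a signed mixture of urns of at most $k$
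balls, which no sum of squares of degree $k$ can distinguish from a true
mixture of large urns. This gives the main result.

\begin{theorem}\label{main}
For every $k\ge2$ there is $c_k>0$ such that, for every $n\ge k$, there is a
graph $G$ with $n$ vertices satisfying
\[
\alpha(G)=k,\qquad \vartheta^{(k-2)}(G)\ge c_k\,n^{1/(k+1)} .
\]
\end{theorem}

The same functional applies to Lasserre's bounds $\las_d$ and to the
semidefinite Lov\'asz--Schrijver bounds $\ls_r$, whose definitions are recalled
in Section \ref{zeroone}. Classically, both are exact from step $\alpha(G)$ on
\cite{Lau,LS,Val}.

\begin{theorem}\label{lasthm}
Let $k\ge2$. If $\alpha(G)=k$ then $\las_{\lfloor k/2\rfloor+1}(G)=k$. The
graphs of Theorem \ref{main} have
$\las_{\lfloor k/2\rfloor}(G)\ge c_kn^{1/(k+1)}$.
\end{theorem}

\begin{theorem}\label{lsthm}
If $\alpha(G)\le k$ and $1\le r\le k$ then
$\ls_r(G)\le C_k\,n^{(k-r)/(k+1)}$, where $C_k$ depends on $k$ only. The graphs
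of Theorem \ref{main} have $\ls_{k-1}(G)\ge c_kn^{1/(k+1)}$, so the exponent is
optimal for $r=k-1$.
\end{theorem}

Theorem \ref{lsthm} extends the Kashin--Konyagin--Alon theorem to every $k$.
For $\vartheta^{(k-2)}$ we determine the number of steps, but not the exact
exponent of the error when $k\ge3$; see Theorem \ref{upper}.

Section \ref{urns} translates the problem into the language of exchangeability.
Section \ref{constr} contains the graph, the functional and the proof of
Theorem \ref{main}. The main work there is the positivity of the functional
(Lemmas \ref{mean}--\ref{psd}). Theorems \ref{lasthm} and \ref{lsthm} are
proved in Section \ref{zeroone}. Section \ref{addi} treats multipliers other
than $s^r$ and gives an upper bound for $\vartheta^{(k-2)}$.

\section{Extending functionals and signed urns}\label{urns}
\subsection{The hierarchy as an extendibility problem.}
To $f:V^N\to\R$ associate the form
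$\widehat f=\sum f(v_1,\ldots,v_N)x_{v_1}\cdots x_{v_N}$. This identifies
symmetric functions with forms of degree $N$, and turns $U^N_2g$ into
$s^{N-2}\widehat g$. An exchangeable law $\mu$ on $V^N$ thus becomes the linear
functional $\LL_\mu:\widehat f\mapsto\int f\,d\mu$. The functionals so obtained
are exactly those that are nonnegative on monomials and equal $1$ at $s^N$.

We call $\mu$ {\em square-positive} if it is exchangeable and $\LL_\mu\ge0$ on
$\CC_N$. Mixtures of i.i.d.\ laws are examples. The next lemma is the usual
conic duality (compare \cite{GL,GNP}), in the language of \cite{KY}.

\begin{lemma}\label{dual}
For $N\ge2$, the minimum of $\P(X_1\simeq X_2)$ over all $(X_1,\ldots,X_N)$
with square-positive law equals $1/\vartheta^{(N-2)}(G)$.
\end{lemma}
\begin{proof}
Let $\lambda=\vartheta^{(N-2)}(G)$. For square-positive $\mu$ we have
\[
0\le\LL_\mu(s^{N-2}m_\lambda)=\lambda\,\P(X_1\simeq X_2)-1 .
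\]
The cone $\CC_N$ contains all forms with nonnegative coefficients, so $s^N$ is
an interior point. By the minimality of $\lambda$, the form $s^{N-2}m_\lambda$
is a boundary point. The Hahn--Banach theorem gives a nonzero functional that
vanishes there and is nonnegative on $\CC_N$. It is positive at $s^N$, so a
multiple of it is $\LL_\mu$ for a square-positive $\mu$.
\end{proof}

\subsection{Signed urns.}
Let $\St$ be the family of stable sets of $G$, including the empty set. We
regard a polynomial as a function on $\St$ by evaluating it at indicator
vectors. Then $x^T=\prod_{v\in T}x_v$ is the indicator of $\{S:T\subset S\}$.
The matrix $[x^T(S)]_{T,S\in\St}$ is triangular with unit diagonal when sets
are ordered by size. Hence the $x^T$ with $T\in\St$ and $|T|\le N$ form a basis
of the space $\PP_N$ of functions given by polynomials of degree at most $N$.
So a linear functional on $\PP_N$ may be prescribed freely on these $x^T$.
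Inverting the matrix represents it by a signed measure on $\St$.

\begin{definition}
A linear functional $\EE$ on $\PP_N$ is $N$-positive if $\EE(1)=1$ and
$\EE(hg^2)\ge0$ whenever $h\ge0$ is a function of at most $j$ variables,
$g\in\PP_d$ and $j+2d\le N$.
\end{definition}

Think of each stable set as an urn. The law in the next lemma is a signed
mixture of the laws of $N$ draws with replacement from these urns.

\begin{lemma}\label{sample}
If $N\ge2$, $\EE$ is $N$-positive and $\EE(s)>0$, then
\[
\mu\{(v_1,\ldots,v_N)\}:=\EE(x_{v_1}\cdots x_{v_N})/\EE(s^N)
\]
is a square-positive law under which $\P(X_1\simeq X_2)\le1/\EE(s)$. In
particular, $\vartheta^{(N-2)}(G)\ge\EE(s)$.
\end{lemma}
\begin{proof}
Let $a_j=\EE(s^j)$. For $1\le j<N$ and all real $z$ we have
$\EE(s^{j-1}(s-z)^2)\ge0$, whence $a_j^2\le a_{j-1}a_{j+1}$. Therefore all
$a_j$ are positive and $a_N/a_{N-1}\ge a_1$. The functional $\LL_\mu=\EE/a_N$
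is nonnegative on $\CC_N$. Since $\sum_{u\simeq v}x_ux_v=s$ on $\St$, we get
$\P(X_1\simeq X_2)=a_{N-1}/a_N$. Now apply Lemma \ref{dual}.
\end{proof}

\section{A graph and its extending functional}\label{constr}
\subsection{The graph.}
Fix $k\ge2$ and a field $\F$ of characteristic two with $q\ge k$ elements. Let
$\psi(a)=(-1)^{\operatorname{Tr}a}$, where $\operatorname{Tr}$ is the trace
onto $\F_2$. Then $\psi(a^2)=\psi(a)$. Choose $\delta\in\F$ with
$\psi(\delta)=-1$. Let $W$ be the space of polynomials in $\F[t]$ of degree at
most $k$. Define $e,\epsilon_a\in W^*$ by
\[
e(f)=\text{the coefficient of $t^k$ in $f$},\qquad \epsilon_a(f)=f(a).
\]
The vertices of $G_{k,q}$ are the pairs $(a,f)\in\F\times W$ such that
\begin{equation}\label{vertex}
f(a)=e(f)^2+\delta a^{2k}.
\end{equation}
There are $q^{k+1}$ of them. We call $a$ the {\em color} of $(a,f)$. Two
distinct vertices $(a,f)$ and $(b,g)$ are {\em nonadjacent} precisely when
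\begin{equation}\label{edge}
a\ne b\quad\text{and}\quad f(b)=g(a).
\end{equation}
For $J\subset\F$, let $\Omega_J$ be the family of stable sets whose set of
colors is $J$. Its elements are the families $(f_a)_{a\in J}$ that satisfy
\eqref{vertex} and \eqref{edge}.

\begin{lemma}\label{graph}
If $|J|<k$ and $a\notin J$, then each element of $\Omega_J$ has exactly
$q^{k-|J|}$ extensions in $\Omega_{J\cup\{a\}}$. Moreover,
$\alpha(G_{k,q})=k$.
\end{lemma}
\begin{proof}
Choose $e(f_a)$ freely. The other $k$ coefficients of $f_a$ are then subject to
$|J|+1\le k$ interpolation conditions at distinct points. This proves the first
claim and shows that $\alpha(G_{k,q})\ge k$.

Suppose that $(a_i,f_i)$, $0\le i\le k$, form a stable set, and put
$\lambda_i=\prod_{j\ne i}(a_i-a_j)^{-1}$. By Lagrange interpolation,
$e(f)=\sum_j\lambda_jf(a_j)$ for $f\in W$. Let $b=\sum_i\lambda_ie(f_i)$. In
the double sum below the off-diagonal terms cancel in pairs, by \eqref{edge},
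so
\[
b=\sum_{i,j}\lambda_i\lambda_jf_i(a_j)=\sum_i\lambda_i^2f_i(a_i)
=b^2+\delta\Big(\sum_i\lambda_ia_i^k\Big)^2=b^2+\delta .
\]
Then $\psi(\delta)=\psi(b+b^2)=1$, a contradiction.
\end{proof}

\subsection{The functional.}\label{secfun}
For $0<p\le1/2$ define $\EE$ on $\PP_k$, which is now the space of all
functions on $\St$, by
\[
\EE(x^T):=p^{|J|}/|\Omega_J|,\qquad T\in\Omega_J .
\]
Then $\EE(1)=1$ and $\EE(s)=pq$. On any $k$ colors, $\EE$ is a true
expectation. Indeed, for $|U|\le k$, pick a uniform element of $\Omega_U$ and
retain each of its vertices independently with probability $p$. By Lemma
\ref{graph}, the resulting set contains a given $T$ with colors in $U$ with
probability $\EE(x^T)$. We call this the {\em local law} on $U$.

We shall prove that $\EE$ is $k$-positive for some $p$ that does not depend on
$q$. For $\phi:\Omega_J\to\R$ write $[J,\phi]=\sum_{T\in\Omega_J}\phi(T)x^T$.
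If $|J\cup J'|\le k$ then $[J,\phi][J',\phi']=[J\cup J',\phi\phi']$, where
$\phi$ and $\phi'$ are evaluated at restrictions. Hence
\begin{equation}\label{gram}
\EE\big([J,\phi][J',\phi']\big)
=p^{|J\cup J'|}\times\text{the mean of $\phi\phi'$ over $\Omega_{J\cup J'}$}.
\end{equation}

As in the lower bounds of Grigoriev \cite{Gri} and Schoenebeck \cite{Sch} for
linear equations, we expand in characters. For
$\xi=(\xi_a)_{a\in J}\in(W^*)^J$ put
\[
\chi_\xi\big((f_a)_{a\in J}\big)=\psi\Big(\sum_{a\in J}\xi_a(f_a)\Big),
\qquad Q_\xi=\sum_{a\in J}\epsilon_a\xi_a .
\]
Each character of the group $W^J$ equals $\chi_\xi$ for exactly one $\xi$, so
the $\chi_\xi$ span the functions on $\Omega_J$. The quadratic form $Q_\xi$ on
$W$ determines their means.

\begin{lemma}\label{mean}
Let $|U|\le k$ and $\xi\in(W^*)^U$. If $Q_\xi=y^2+ye$ for some $y$ in the span
of $\{\epsilon_a:a\in U\}$, then $\chi_\xi=\psi(\delta\,y(t^k)^2)$ on
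$\Omega_U$. Otherwise $\chi_\xi$ has mean zero over $\Omega_U$.
\end{lemma}
\begin{proof}
The set $\Omega_U$ is a nonempty fiber of the additive map on $W^U$ with
components $f_a(b)+f_b(a)$, for pairs $\{a,b\}\subset U$, and
$f_a(a)+e(f_a)^2$, for $a\in U$. So the mean vanishes unless $\chi_\xi$ factors
through this map. Every element of $\F$ is a square, so factoring means that
\[
\chi_\xi=\psi\Big(\sum_{\{a,b\}}\omega_{ab}\big(f_a(b)+f_b(a)\big)
+\sum_a\gamma_a^2\big(f_a(a)+e(f_a)^2\big)\Big)
\]
for some $\omega_{ab}=\omega_{ba}$ and $\gamma_a$ in $\F$. Since
$\psi(z^2)=\psi(z)$, this is equivalent to
\begin{equation}\label{xi}
\xi_a=\sum_{b\ne a}\omega_{ab}\epsilon_b+\gamma_a^2\epsilon_a+\gamma_ae,
\qquad a\in U.
\end{equation}
If \eqref{xi} holds and $y=\sum_a\gamma_a\epsilon_a$, then $Q_\xi=y^2+ye$, and
on $\Omega_U$ the character equals
$\psi(\delta\sum_a\gamma_a^2a^{2k})=\psi(\delta\,y(t^k)^2)$.

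Conversely, let $Q_\xi=y^2+ye$ with $y=\sum_a\gamma_a\epsilon_a$. The linear
forms $\xi_a'=\xi_a+\gamma_a^2\epsilon_a+\gamma_ae$ satisfy
$\sum_a\epsilon_a\xi_a'=0$. Complete the independent forms $\epsilon_a$,
$a\in U$, to a basis of $W^*$ and compare coefficients. This gives
$\xi_a'=\sum_{b\ne a}\omega_{ab}\epsilon_b$ with $\omega$ symmetric, which is
\eqref{xi}.
\end{proof}

\subsection{The signs and their properties.}
Lemma \ref{mean} will split the matrix \eqref{gram} into blocks, in which the
means are $\pm1$. In \cite{Gri,Sch} such sign matrices have rank one. Here they
need not, and the blocks grow with $q$. We shall show that the signs are
nevertheless governed by a bounded set of colors.

Fix a quadratic form $Q$ on $W$. For $|J|\le k$ let $Z(J)$ be the space of
$f\in W$ that vanish on $J$. It has dimension $k+1-|J|$, and $e$ is not
identically zero on it. Call $(J,y)$, where $y\in W^*$, {\em admissible} if
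\[
Q=y^2+ye\quad\text{on }Z(J).
\]
Let $(J_i,y_i)$ and $(J_j,y_j)$ be admissible, with $|J_i\cup J_j|\le k$. Then
$(y_i+y_j)(y_i+y_j+e)$ vanishes on $Z(J_i\cup J_j)$. A vector space is not the
union of two proper subspaces, so there is a unique $c_{ij}\in\{0,1\}$ with
\begin{equation}\label{cij}
y_i+y_j=c_{ij}\,e\quad\text{on }Z(J_i\cup J_j).
\end{equation}
Note that $c_{ij}=c_{ji}$ and $c_{ii}=0$. Sums of the $c_{ij}$ are taken modulo
two.

The next lemma is a version of the classical parity rule for the two families
of maximal subspaces on a hyperbolic quadric. We prove it in full because the
form may be degenerate.

\begin{lemma}\label{parity}
Let $(J_i,y_i)$, $i=1,2,3$, be admissible, not necessarily distinct, with
$J_i\cap J_j=A$ and $|J_i\cup J_j|\le k$ for all $i\ne j$. Then
$c_{12}+c_{13}+c_{23}$ depends only on $Q$ and $A$.
\end{lemma}
\begin{proof}
On $W'=Z(A)\times\F$ consider $Q'(f,z)=Q(f)+z^2+ze(f)$. Its polar form
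$\beta(w,w')=Q'(w+w')+Q'(w)+Q'(w')$ is alternating. Let $2\rho$ be its rank and
$R$ its radical. We show that $c_{12}+c_{13}+c_{23}=\rho+1$ modulo two.

The form $Q'$ vanishes on $L_i=\{(f,y_i(f)):f\in Z(J_i)\}$, and so $\beta$
vanishes on $L_i\times L_i$. By \eqref{cij},
$\dim(L_i\cap L_j)=k+1-|J_i\cup J_j|-c_{ij}$. It follows that $L_i+L_j$ has
codimension $1-c_{ij}$ in $W'$ for $i\ne j$. Replacing $y_i$ by $y_i+e$
preserves admissibility and changes two of the three terms of our sum. We may
therefore assume that $c_{12}=c_{13}=1$, that is,
\[
W'=L_1+L_2=L_1+L_3 .
\]
If $w=l_1+l_2\in R$ with $l_i\in L_i$, then
$Q'(w)=\beta(l_1,l_2)=\beta(l_1,w)=0$. So $Q'$ vanishes on $R$.

We claim that $R\subset L_2+L_3$. Let $w=(f,z)\in R$. Then
$e(f)=\beta(w,(0,1))=0$. Counting dimensions gives $Z(A)=Z(J_2)+Z(J_3)$, so
$f=f_2+f_3$ with $f_i\in Z(J_i)$. Adding a suitable element of
$Z(J_2\cup J_3)$ to both terms makes $e(f_2)=e(f_3)=0$. With
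$l_i=(f_i,y_i(f_i))$ we have $w=l_2+l_3+(0,z')$ for some $z'$. Both $l_i$ are
orthogonal to $(0,z')$, and hence $\beta(l_2,l_3)=\beta(l_2,w)=0$. Thus
$0=Q'(w)=z'^2$, which proves the claim.

Pass to $W'/R$, where $\beta$ is nondegenerate and $Q'$ is well defined. The
images $\bar L_i$ are isotropic, so have dimension at most $\rho$. Hence they
have dimension $\rho$, and $\bar L_1$ is a complement of both $\bar L_2$ and
$\bar L_3$. Write $\bar L_3=\{w+Tw:w\in\bar L_2\}$ with
$T:\bar L_2\to\bar L_1$ linear. Since $\beta(w,Tw)=Q'(w+Tw)=0$, the form
$\beta(w,Tw')$ on $\bar L_2$ is alternating and so has even rank. As $\beta$
pairs $\bar L_2$ and $\bar L_1$ perfectly, this is the rank of $T$. Finally,
$\ker T=\bar L_2\cap\bar L_3$. Its dimension is the codimension of
$\bar L_2+\bar L_3$, which is $1-c_{23}$ by the claim. So $\rho-1+c_{23}$ is
even.
\end{proof}

We combine this with a rank bound and an argument in the spirit of the
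delta-system method \cite{Fur}.

\begin{lemma}\label{bounded}
There is an integer $D\ge1$, depending on $k$ only, with the following
property. Let $K\subset\F$ and $|K|+2d\le k$, and let $(J_i,y_i)_{i\in I}$ be a
finite family of admissible pairs with $|J_i\setminus K|\le d$. Then there is
$H\subset\F$ with $|H|\le D$ such that, for all $i,j,l\in I$,
\begin{equation}\label{cocycle}
J_i\cap H=J_j\cap H\quad\Longrightarrow\quad c_{ij}+c_{il}+c_{jl}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Choose a monic polynomial $P$ of degree $k-2d$ vanishing on $K$, and monic
polynomials $P_i$ of degree $d$ vanishing on $J_i\setminus K$. Evaluating
\eqref{cij} at $PP_iP_j$ gives
\[
c_{ij}=y_i(PP_iP_j)+y_j(PP_iP_j).
\]
The first term is linear in the $d+1$ coefficients of $P_j$, with coefficients
that depend on $i$ only, and the second is its transpose. So $[c_{ij}]$ has
rank at most $2d+2\le k+2$ over $\F$. A row is determined by its entries in a
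basis of columns, and these entries are $0$ or $1$. Thus there are at most
$2^{k+2}$ different rows. Put two indices in the same {\em class} if their rows
agree. Then $c_{ij}$ depends only on the classes of $i$ and $j$, and is zero
within a class.

For $Y\subset\F$ and $i\in I$ let
\[
\FF(i,Y)=\{J_j\setminus Y:\ j\text{ is in the class of }i,\
J_j\cap Y=J_i\cap Y\}.
\]
Call this family {\em thin} if some set of at most $2k$ points meets all its
members. Fix one representative of each class, and let $H_0$ be the union of
their sets $J_l$. Given $H_h$, obtain $H_{h+1}$ by adding one such set of at
most $2k$ points for each distinct thin family $\FF(i,H_h)$. Then
\[
|H_0|\le k2^{k+2},\qquad |H_{h+1}|\le|H_h|+2k\,2^{k+2+|H_h|}.
\]
So the size of $H:=H_{k+1}$ is bounded in terms of $k$.

Suppose that $J_i\cap H=J_j\cap H$. Since $|J_i|\le k$, there is $h\le k$ with
$J_i\cap H_{h+1}=J_i\cap H_h=:A$, and the same equalities hold for $J_j$. If
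$\FF(i,H_h)$ were thin, $H_{h+1}$ would contain a point of $J_i\setminus H_h$.
So it is not thin, and neither is $\FF(j,H_h)$. Each of the two families
therefore has a member avoiding any prescribed set of at most $2k$ points.

We can thus choose, in turn, $i'$ and $i''$ in the class of $i$ so that
$J_i,J_{i'},J_{i''}$ have all pairwise intersections equal to $A$. The three
numbers $c$ of this triple vanish. Hence the value that Lemma \ref{parity}
attaches to $A$ is zero.

Next choose $j'$ in the class of $j$ with $J_{j'}\cap H_h=A$ and
$J_{j'}\cap J_i=A$. Let $l'$ be the representative of the class of $l$, so that
$J_{l'}\subset H_h$. The pairs
\[
(J_i,y_i),\qquad(J_{j'},y_{j'}),\qquad(J_{l'}\cup A,y_{l'})
\]
are admissible, and their sets have pairwise intersections $A$. Adding $A$ to
$J_{l'}$ has changed none of the pairwise unions, and hence none of the numbers
$c$. Lemma \ref{parity} gives $c_{ij'}+c_{il'}+c_{j'l'}=0$, which is
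\eqref{cocycle}.
\end{proof}

\subsection{Positivity.}
From now on $p:=(2D)^{-2}$, which depends on $k$ only.

\begin{lemma}\label{psd}
The functional $\EE$ is $k$-positive.
\end{lemma}
\begin{proof}
Let $h\ge0$ depend on at most $k-2d$ variables, let $K$ be the set of their
colors, and let $g\in\PP_d$. Then $\sqrt h\,g$ is a linear combination of the
functions $[J_i,\chi_{\xi^i}]$, where $i=(J_i,\xi^i)$ ranges over all pairs
with $|J_i\setminus K|\le d$. Any two of these satisfy $|J_i\cup J_j|\le k$. It
suffices to show that the matrix
\[
M_{ij}=\EE\big([J_i,\chi_{\xi^i}][J_j,\chi_{\xi^j}]\big)
\]
is positive semidefinite.

The forms $y^2+ye$, $y\in W^*$, make up an additive group. By \eqref{gram} and
Lemma \ref{mean}, $M_{ij}=0$ unless $Q_{\xi^i}$ and $Q_{\xi^j}$ lie in the same
coset of this group. We may thus restrict $M$ to one coset. Let $Q$ be a member
of it and write $Q_{\xi^i}=Q+y_i^2+y_ie$. As $Q_{\xi^i}$ vanishes on $Z(J_i)$,
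the pair $(J_i,y_i)$ is admissible. The form $y=y_i+y_j+c_{ij}e$ vanishes on
$Z(J_i\cup J_j)$, so it lies in the span of the $\epsilon_a$,
$a\in J_i\cup J_j$. It also satisfies $y^2+ye=Q_{\xi^i}+Q_{\xi^j}$. By Lemma
\ref{mean},
\[
M_{ij}=\sigma_i\sigma_j(-1)^{c_{ij}}p^{|J_i\cup J_j|},
\qquad\sigma_i=\psi\big(\delta\,y_i(t^k)^2\big).
\]

Take $H$ from Lemma \ref{bounded}, and put $A_i=J_i\cap H$ and
$B_i=J_i\setminus H$. Choose an index $i^*$, depending only on $A_i$, with
$A_{i^*}=A_i$. Two applications of \eqref{cocycle} give
$c_{ij}=c_{ii^*}+c_{jj^*}+c_{i^*j^*}$. So, after conjugation by a diagonal
matrix of signs, $M$ is the entrywise product of
\[
M'_{ij}=(-1)^{c_{i^*j^*}}p^{|A_i\cup A_j|}
\qquad\text{and}\qquad M''_{ij}=p^{|B_i\cup B_j|}.
\]
By Schur's product theorem it is enough to treat these separately. The matrix
$M''$ is the Gram matrix of the random variables $\prod_{a\in B_i}\zeta_a$,
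with $\zeta_a$ independent Bernoulli$(p)$. The matrix $M'$ arises by repeating
rows and columns of a matrix indexed by distinct subsets $A$ of $H$. Divide row
and column $A$ of the latter by $p^{|A|/2}$. The result has unit diagonal and
off-diagonal entries $\pm p^{|A\triangle A'|/2}$. In each row the absolute
values of these sum to at most
\[
(1+\sqrt p)^{D}-1\le\exp(1/2)-1<1 .
\]
So it is diagonally dominant, and $M'$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_k=p/2$. If $n<(2k)^{k+1}$ then $c_kn^{1/(k+1)}\le k$, and any graph with
$n$ vertices and stability number $k$ will do. Otherwise let $q$ be the largest
power of two with $q^{k+1}\le n$, so that $q>n^{1/(k+1)}/2\ge k$. Add to
$G_{k,q}$ another $n-q^{k+1}$ vertices, each adjacent to all other vertices.
The stability number is $k$, by Lemma \ref{graph}. Extend $\EE$ by setting the
new variables to zero. It remains $k$-positive, and Lemma \ref{sample} gives
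$\vartheta^{(k-2)}(G)\ge pq\ge c_kn^{1/(k+1)}$.
\end{proof}

Together with Theorem \ref{bv}, this yields:

\begin{corollary}
For every $k\ge2$, the least $r$ such that $\vartheta^{(r)}(G)=k$ for all
graphs with $\alpha(G)=k$ is $r=k-1$. This is also the least $r$ for which
$\vartheta^{(r)}$ is bounded on these graphs.
\end{corollary}

\section{From copositive to zero-one hierarchies}\label{zeroone}
All bounds in this section are at least $\alpha(G)$. So in proving the lower
bounds we may assume that $G$ is the enlarged graph $G_{k,q}$ above.

\subsection{Lasserre's hierarchy.}
Let $\las_d(G)$ be the supremum of $\LL(s)$ over linear functionals $\LL$ on
$\PP_{2d}$ with $\LL(1)=1$ and $\LL(g^2)\ge0$ for all $g\in\PP_d$; see
\cite{Las,Lau}. We number the steps so that $\las_1=\vartheta$. Some authors
also require $\LL(x^T)\ge0$, and the proof covers both conventions.

\begin{proof}[Proof of Theorem \ref{lasthm}]
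The lower bound is immediate from Lemma \ref{psd}. For the upper bound we use
only that an urn holds at most $k$ balls. Let
\[
b(z)=\binom zk\ \text{ for odd $k$},\qquad
b(z)=\frac zk\binom zk\ \text{ for even $k$},
\]
and put $F(z)=(k-z)(1-b(z))$. This polynomial has degree $2d$, where
$d=\lfloor k/2\rfloor+1$. For $z<0$ we have $b(z)<0$, and for $z\ge k$ we have
$b(z)\ge1$. For $z\in[j,j+1]$ with $0\le j<k$,
\[
|b(z)|\le\frac{(j+1)!\,(k-1-j)!}{k!}\le1 .
\]
Hence $F\ge0$ on $\R$, and so $F$ is a sum of squares of polynomials of degree
at most $d$. Also $F(z)=k-z$ for $z=0,1,\ldots,k$. Thus $k-s=F(s)$ on $\St$,
and $\LL(s)\le k$ for every feasible $\LL$.
\end{proof}

\begin{remark}
The classical bound of $\alpha(G)$ steps holds for arbitrary vertex weights.
The improvement just proved concerns the unweighted problem.
\end{remark}

\subsection{The Lov\'asz--Schrijver hierarchy.}
Let $\mathcal N^0$ be the cone of $z\in\R^{\{0\}\cup V}$ with $0\le z_v\le z_0$
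for all vertices and $z_u+z_v\le z_0$ for all edges. Let $\mathcal N^r$ consist
of the columns $Y_0$ of those positive semidefinite matrices $Y$, indexed by
$\{0\}\cup V$, whose diagonal equals $Y_0$ and whose columns satisfy
$Y_v,\,Y_0-Y_v\in\mathcal N^{r-1}$ for $v\in V$. These convex cones decrease
with $r$. Put
\[
\ls_r(G)=\max\Big\{\sum_{v\in V}z_v:\ z\in\mathcal N^r,\ z_0=1\Big\}.
\]
Lov\'asz and Schrijver \cite{LS} showed that $\ls_1\le\vartheta$ and that
$\ls_r(G)=\alpha(G)$ for $r\ge\alpha(G)$. Alon and Kahale \cite{AK} showed
that, for $k\ge2$,
\begin{equation}\label{ak}
\alpha(G)\le k\quad\Longrightarrow\quad\vartheta(G)\le C_k\,n^{(k-1)/(k+1)}.
\end{equation}

Let $G_v$ be the graph induced on $\{u:u\not\simeq v\}$, so that
$\alpha(G_v)<\alpha(G)$. We use a splitting familiar from Wigderson's coloring
algorithm.

\begin{lemma}\label{split}
If $\alpha(G)\le k$ and $\Delta\ge1$, there is a partition of $V$ into sets
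$U_1,\ldots,U_m,R$ such that $|U_j|\ge\Delta$, $\alpha(G[U_j])\le k-1$, and
$G[R]_v$ has fewer than $\Delta$ vertices for every $v\in R$.
\end{lemma}
\begin{proof}
As long as some remaining vertex has at least $\Delta$ remaining nonneighbors,
remove these as the next set $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lsthm}]
Restriction of coordinates maps $\mathcal N^r$ into the corresponding cone of
any induced subgraph. Hence $\ls_r$ is subadditive over partitions of $V$.
Moreover,
\begin{equation}\label{link}
\ls_r(G)\le1+\max_v\ls_{r-1}(G_v).
\end{equation}
To see this, let $z=Y_0$ be optimal. As $Y$ is positive semidefinite,
$(\sum_vz_v)^2\le\sum_{u,v\in V}Y_{uv}$. The column $Y_v\in\mathcal N^{r-1}$
has entry $z_v$ at both $0$ and $v$, so it vanishes at the neighbors of $v$.
Its sum over $V$ is therefore at most $z_v(1+\ls_{r-1}(G_v))$, and \eqref{link}
follows.

We prove the upper bound by induction on $k$. The cases $r=k$ and $r=1$ are the
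results quoted above. For $1<r<k$ use Lemma \ref{split} with
$\Delta=n^{k/(k+1)}$. By induction, the sets $U_j$ contribute at most
\[
C_{k-1}\sum_j|U_j|^{1-(r+1)/k}\le C_{k-1}\,n\,\Delta^{-(r+1)/k}
=C_{k-1}\,n^{(k-r)/(k+1)}.
\]
By \eqref{link} and induction, $R$ contributes at most
$1+C_{k-1}\Delta^{(k-r)/k}$, which has the same order.

For the lower bound, let $h$ be a product of $j\le k-1$ factors of the form
$x_v$ or $1-x_v$. Put $x_0=1$ and $z(h)=(\EE(hx_v))_{v\in\{0\}\cup V}$. We show
by downward induction on $j$ that $z(h)\in\mathcal N^{k-1-j}$. The case $j=0$
gives $\ls_{k-1}(G)\ge pq$.

For $j=k-1$ we need $\EE$ to be nonnegative at $hx_v$, at $h(1-x_v)$ and, for
each edge, at $h(1-x_u-x_v)$. Variables of added vertices are zero and may be
ignored. If at most $k$ colors occur, the claim follows from the local laws of
\S\ref{secfun}. In the remaining case, neither $u$ nor $v$ has a color that
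occurs in $h$. The local laws then give $\EE(hx_u),\EE(hx_v)\le p\,\EE(h)$, and
$p\le1/2$ suffices.

For $j<k-1$, the matrix $Y=[\EE(hx_ux_v)]$ is positive semidefinite by Lemma
\ref{psd}. Its diagonal and its column $Y_0$ equal $z(h)$, while $Y_v=z(hx_v)$
and $Y_0-Y_v=z(h(1-x_v))$. This completes the induction.
\end{proof}

\section{Additional results and comments}\label{addi}
\subsection{Other multipliers.}
The authors of \cite{VVD} strengthen the hierarchy of \cite{PVZ} by allowing
any multiplier with nonnegative coefficients in place of $s^r$. Their hard
examples then need a single step, and the hardest graphs they find need two.
Our graphs resist every such multiplier.

\begin{theorem}
Let $G=G_{k,q}$ and let $\pi\ne0$ be a form of degree $k-2$ with nonnegative
coefficients. If $\pi m_\lambda\in\CC_k$ then $\lambda\ge pq$.
\end{theorem}
\begin{proof}
Suppose that $\lambda<pq$. Let $T$ be stable, $|T|\le k-2$. By the local laws,
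\[
\EE(x^Ts)=\big(|T|+p(q-|T|)\big)\EE(x^T)\ge pq\,\EE(x^T)>0 .
\]
Positivity gives $\EE(x^Ts)^2\le\EE(x^T)\EE(x^Ts^2)$. Hence
$\EE(x^Ts^2)\ge pq\,\EE(x^Ts)$, and so $\EE(x^Tm_\lambda)<0$.

Write $x+\eta$ for the vector $(x_v+\eta)_v$. For small $\eta>0$ we still have
$\EE(x^Tm_\lambda(x+\eta))<0$ for all these $T$. On $\St$, the polynomial
$\pi(x+\eta)$ is a nonnegative combination of these $x^T$, with a positive
constant term. So $\EE$ is negative at $(\pi m_\lambda)(x+\eta)$. But the shift
turns each generator of $\CC_k$ into a nonnegative combination of monomials
times squares, of degree at most $k$. This contradicts Lemma \ref{psd}.
\end{proof}

\subsection{An upper bound.}
The exponent in Theorem \ref{main} must tend to zero as $k$ grows. Let
$b_k=2+\sum_{j=1}^{k-1}1/j$.

\begin{theorem}\label{upper}
If $k\ge2$ and $\alpha(G)\le k$, then $\vartheta^{(k-2)}(G)\le C_k'\,n^{1/b_k}$.
\end{theorem}
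\begin{proof}
For $k=2$ this follows from \eqref{ak}. Let $k\ge3$. By Lemma \ref{dual} there
is a square-positive law $\mu$ of $X=(X_1,\ldots,X_k)$ with
$\P(X_1\simeq X_2)=1/\vartheta^{(k-2)}(G)$. Let $\eta$ be the probability that
$X_i\simeq X_j$ for some $i\ne j$. Since
$\eta\le\binom k2\P(X_1\simeq X_2)$, it suffices to bound $\eta$ below by a
constant times $n^{-1/b_k}$.

Conditioning on $X\in U^k$ preserves square-positivity, because setting
variables to zero preserves $\CC_k$. Conditioning on $X_k=v$ leaves a
square-positive law on $V^{k-1}$, because $x_v\CC_{k-1}\subset\CC_k$. With
$s_U=\sum_{v\in U}x_v$, the sequence $\LL_\mu(s_U^js^{k-j})$ is log-convex, as
in Lemma \ref{sample}. Hence $\P(X\in U^k)\ge\P(X_1\in U)^k$.

Apply Lemma \ref{split} with $\Delta=n^{b_{k-1}/b_k}$, so that
$m\le n/\Delta$. If $\P(X_1\in R)\le1/2$ then, since $\alpha(G[U_j])<k$,
\[
\eta\ge\sum_j\P(X_1\in U_j)^k\ge2^{-k}(n/\Delta)^{1-k}=2^{-k}n^{-1/b_k}.
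\]
Otherwise $\P(X\in R^k)\ge2^{-k}$. There is then $v\in R$ such that, given
$X\in R^k$ and $X_k=v$, the event defining $\eta$ has probability at most
$2^k\eta$. We may assume that $2^k\eta\le1/2$. Condition further on
$X_1,\ldots,X_{k-1}$ lying in $G[R]_v$, an event of conditional probability at
least $1/2$. We obtain a square-positive law on that graph with
$\P(X_1\simeq X_2)\le2^{k+1}\eta$. By Lemma \ref{dual} and induction,
$2^{k+1}\eta\ge\Delta^{-1/b_{k-1}}/C_{k-1}'=n^{-1/b_k}/C_{k-1}'$.
\end{proof}

We do not know the true exponent between $1/(k+1)$ and $1/b_k$ when $k\ge3$.
Also, the constant $c_k$ supplied by Lemma \ref{bounded} is very small, and we
have not tried to optimize it.

\section*{Appendix A.}
\paragraph{1) Square-positivity and extendibility.}
It is observed in \cite{KY} that nonnegative covariance does not imply infinite
extendibility. Our example shows that all the sum-of-squares inequalities on
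$k$ variables together do not imply extendibility by a single variable. Let
$(X_1,\ldots,X_k)$ have the law that Lemma \ref{sample} gives on $G_{k,q}$, and
let $g(u,v)$ be the indicator of $u\not\simeq v$. Then
$\E g(X_1,X_2)\ge1-1/(pq)$, while $0\le U^{k+1}_2g\le1-1/\binom{k+1}2$
everywhere. So, if $pq>\binom{k+1}2$, not even the pair $(X_1,X_2)$ is
$(k+1)$-extendible.

\paragraph{2) The geometry of the graph.}
On $W^*\times W$ consider the quadratic form
$(y,f)\mapsto y(f)+e(f)^2+\delta\,y(t^k)^2$. Equation \eqref{vertex} says that
$(\epsilon_a,f)$ is a zero of this form, and \eqref{edge} says that two zeros
of different colors are orthogonal. So the complement of $G_{k,q}$ is an
orthogonality graph on the points of a quadric that lie over the moment curve.
Orthogonality over finite fields was used to construct clique-free graphs by
Alon and Krivelevich \cite{AKr} and by Bishnoi, Ihringer and Pepe \cite{BIP}.

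\end{document}
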